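\documentclass[11pt,a4paper]{article}

\usepackage[margin=23mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

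\title{Perfect Partitions of Derangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A perfect set is a set of $n-1$ derangements of $\{1,\ldots,n\}$, no two of
which agree in any position. Brualdi, Chiang and Li asked in 2005 whether
the set of all derangements can be partitioned into perfect sets. Such
partitions were known only for $n\leq7$, the case $n=7$ being a recent
result of Ferreri, Parameswaran and Yu. We prove that they exist for all
sufficiently large $n$. We also prove the lattice statement behind this
result: an integer combination of derangements is an integer combination of
perfect sets if and only if it covers all off-diagonal positions equally
often. The proof turns the local trades between one-factorizations used by
Cao and Zhang into absorbers.
\end{abstract}

\section{Introduction}

A basic question in design theory asks whether the collection of \emph{all}
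blocks of a given kind can be partitioned into designs. Baranyai's
theorem~\cite{Baranyai} partitions the $k$-subsets of an $N$-set into
perfect matchings whenever $k$ divides $N$. Keevash~\cite{Keevash}
partitioned them into Steiner systems, for fixed $k$ and large $N$, under
the necessary divisibility conditions. This paper treats a question of the
same kind in which the blocks are permutations.

Write $[n]=\{1,\ldots,n\}$, and view $\sigma\in S_n$ as the perfect matching
of $K_{n,n}$ that joins row $i$ to column $\sigma(i)$. Two permutations are
\emph{disjoint} if they share no edge. The cosets of the subgroup generated
by an $n$-cycle partition $S_n$ into one-factorizations of $K_{n,n}$. Now
delete the edges $(i,i)$, and call the resulting graph $L_{n,1}$. Its
perfect matchings form the set $\cD_n$ of derangements. A \emph{perfect set}
is a one-factorization of $L_{n,1}$, that is, a set of $n-1$ pairwise
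disjoint derangements. Equivalently, it consists of the rows, other than the
first, of a reduced Latin square. A \emph{perfect partition} is a partition
of $\cD_n$ into perfect sets. The recurrence
\[
   |\cD_n|=(n-1)\bigl(|\cD_{n-1}|+|\cD_{n-2}|\bigr)
\]
shows that the obvious divisibility condition always holds, but the coset
construction is no longer available.

Brualdi, Chiang and Li~\cite{BCL} asked whether a perfect partition exists
for every $n\geq2$, and found one for $n\leq5$. Li, Soosiah and
Yu~\cite{LSY} settled $n=6$. Recently Ferreri, Parameswaran and
Yu~\cite{FPY} settled $n=7$ by computer and gave a general constructive
lower bound on the number of disjoint perfect sets. Every case $n\geq8$ was
left open. Our first theorem answers the question for all but finitely many
$n$, even after a small set of derangements has been removed.

Let $P_\sigma$ be the permutation matrix of $\sigma$, and let $E=J-I$, where
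$J$ is the all-ones matrix. For $X\subseteq\cD_n$, put
\[
   \Phi(X)=\sum_{\sigma\in X}P_\sigma .
\]
We call $X$ \emph{balanced} if $\Phi(X)\in\Z E$, and \emph{partitionable} if
it is a disjoint union of perfect sets. Every partitionable set is balanced,
and $\cD_n$ is balanced by symmetry.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$, the set $\cD_n$ has a perfect partition.
More generally, if $\cE\subseteq\cD_n$ and $|\cE|\leq n!\exp(-n^{0.95})$,
then $\cD_n\setminus\cE$ is partitionable if and only if $\cE$ is balanced.
\end{theorem}

In particular, every family of disjoint perfect sets of total size at most
$n!\exp(-n^{0.95})$ extends to a perfect partition. The structural statement
behind Theorem~\ref{thm:main} is that one small set of derangements can
absorb every balanced set of polynomial size.

\begin{theorem}\label{thm:absorber}
For all sufficiently large $n$, there is a set $\cA$ of at most
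$\exp(3n^{0.8})$ derangements, each with at most $n^{0.82}$ cycles, such that
\begin{equation}\label{eq:absorb}
   \cA\cup X\text{ is partitionable for every balanced }
   X\subseteq\cD_n\setminus\cA\text{ with }|X|\leq n^8 .
\end{equation}
\end{theorem}

The same construction determines the lattice spanned by the perfect sets.

\begin{corollary}\label{cor:lattice}
For all sufficiently large $n$, a vector $x\in\Z^{\cD_n}$ is an integer
combination of incidence vectors of perfect sets if and only if
$\sum_\sigma x_\sigma P_\sigma\in\Z E$.
\end{corollary}

\begin{remark}
The analogue of Corollary~\ref{cor:lattice} for $K_{n,n}$, with rational
coefficients, was proved by Cooper and Dukes~\cite{CD} for large $n$ and by
Cao and Zhang~\cite{CZ} for every $n$. Cao and Zhang used it to classify the
largest families of permutations with bounded matching number.
\end{remark}

Our proof of Theorem~\ref{thm:absorber} is built on the method of Cao and
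Zhang. Two small sets of disjoint permutations that cover the same edges
have a common completion to a one-factorization. The resulting trades show
that the effect of a local change to a permutation is independent of its
other entries, and a cocycle identity then combines the local changes. They
use these relations as linear equations. We realize each relation by actual
perfect sets, in such a way that no derangement is used twice. This is
possible because all the completions we need can be found inside one set of
only $\exp(o(n))$ permutations. The absorbing method itself is due to
R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. Giving each possible leftover
its own absorber follows Barber, K\"uhn, Lo and Osthus~\cite{BKLO}, and
first splitting the leftover into members of a short list follows Delcourt
and Postle~\cite{DP}.

To pass from Theorem~\ref{thm:absorber} to Theorem~\ref{thm:main}, we set
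aside many random conjugates of an absorber and cover almost all other
derangements by perfect sets. Since a perfect set has unbounded size, we
construct perfect sets that split into pairs and triples, each of which can
be refactorized in exponentially many ways without changing cycle types.
This uses decomposition theorems of Keevash and Staden~\cite{KS} and of
Condon, Kim, K\"uhn and Osthus~\cite{CKKO}. It leaves a matching problem in
a $4$-uniform hypergraph.

Section~2 reduces Theorem~\ref{thm:main} to an absorption problem and a
packing problem. Section~3 builds absorbers from local trades, and Section~4
solves the packing problem. Section~5 proves the two theorems and the
corollary. Section~6 records what remains open.

\section{The reduction to absorption and packing}

\subsection{Notation}

Throughout, $n$ is sufficiently large. The \emph{distance} between two
permutations is the number of positions in which they differ. At most $n^d$
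permutations lie within distance $d$ of a given one. If $\sigma$ has at most
$j$ cycles and $\pi$ is given, then at most $n^j$ elements $g$ satisfy
$g\sigma g^{-1}=\pi$, since $g$ is determined by its value at one point of
each cycle. If $c(\sigma)$ is the number of cycles of $\sigma$, then
$\sum_{\sigma\in S_n}2^{c(\sigma)}=(n+1)!$, and hence
\begin{equation}\label{eq:cycles}
   |\{\sigma\in S_n:c(\sigma)>j\}|\leq2^{-j}(n+1)!.
\end{equation}
We call $\sigma$ \emph{tame} if $c(\sigma)\leq n^{0.82}$.

Orient a cycle in a bipartite graph. Give the value $1$ to the edges
traversed from a row to a column, $-1$ to the other edges of the cycle, and
$0$ to all remaining positions. The resulting matrix is a \emph{signed
cycle}. Finally, $\Lambda$ denotes the group of integer $n\times n$ matrices
with zero diagonal whose row and column sums are all equal.

\subsection{Kits}

A \emph{kit} is a disjoint union $\cK=\cA\cup\cT\subseteq\cD_n$ in which
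$\cA$ satisfies \eqref{eq:absorb}, the set $\cT$ is balanced,
$|\cT|\leq4n^7$, and the following holds: for every $M\in\Lambda$ with
entries of absolute value at most $n^2$, some $V\subseteq\cT$ satisfies
$\Phi(V)-M\in\Z E$. Taking $X=\varnothing$ in \eqref{eq:absorb} shows that a
kit is balanced. Every conjugate $g\cK g^{-1}$ of a kit is a kit.

\begin{proposition}\label{prop:reduction}
Let $\cK_1,\ldots,\cK_m$ be kits and let $X$ be a balanced set with
$|X|\leq m$. If these sets are pairwise disjoint, then their union is
partitionable.
\end{proposition}

\begin{proof}
The Steinitz lemma~\cite{GS} says that vectors of norm at most $1$ and sum
zero in a $d$-dimensional normed space can be ordered so that every partial
sum has norm at most $d$. Apply it to the matrices $P_\sigma-E/(n-1)$, for
$\sigma\in X$, with the maximum norm and $d=n^2-n$. We obtain an ordering
$\sigma_1,\ldots,\sigma_l$ of $X$ for which all entries of
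\[
   M_i=P_{\sigma_1}+\cdots+P_{\sigma_i}-\lfloor i/(n-1)\rfloor E
\]
have absolute value at most $n^2$. Note that $M_0=M_l=0$.

Write $\cK_i=\cA_i\cup\cT_i$. For $0<i<l$, choose $V_i\subseteq\cT_i$ with
$\Phi(V_i)-M_i\in\Z E$, and let $V_0=V_l=\varnothing$. Put
\[
   X_i=\{\sigma_i\}\cup V_{i-1}\cup(\cT_i\setminus V_i)\quad(1\leq i\leq l),
   \qquad X_i=\cT_i\quad(l<i\leq m).
\]
These sets partition $X\cup\cT_1\cup\cdots\cup\cT_m$ and have size at most
$n^8$. They are balanced, because $P_{\sigma_i}+M_{i-1}-M_i\in\Z E$. Hence
each $\cA_i\cup X_i$ is partitionable.
\end{proof}

It therefore suffices to construct one small kit and to prove the following
packing statement.

\begin{proposition}\label{prop:packing}
Let $\theta=\exp(-n^{0.9})$, and let $\cK$ be a nonempty set of at most
$\exp(n^{0.85})$ tame derangements. There is a family of pairwise disjoint
sets, consisting of perfect sets and at least $\theta n!/2$ conjugates of
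$\cK$, that covers all but $o(\theta n!)$ members of $\cD_n$.
\end{proposition}

\section{Local trades and absorbers}

\subsection{Completions inside a small set}

\begin{lemma}\label{lem:universal}
There is a set $\cB\subseteq S_n$ with $|\cB|\leq\exp(n^{0.8})$ such that
any $j$ pairwise disjoint permutations, where $1\leq j\leq4$, can be extended
to a one-factorization of $K_{n,n}$ by adding members of $\cB$.
\end{lemma}

\begin{proof}
It is enough to find a set of size $\exp(O(n^{3/4}\log n))$ for each $j$.
Identify $[n]$ with $\Z_n$, and let $m=\lceil n^{1/4}\rceil$. Define
$\varphi:\Z_n\to\{0,\ldots,m\}$ by giving $j$ elements the value $0$ and the
others independent uniform values in $[m]$. For $t\neq0$, there are at least
$n/4$ disjoint pairs $\{u,u+t\}$ avoiding $\varphi^{-1}(0)$. By Chernoff's
inequality, we may fix $\varphi$ so that each value is taken at most $2n/m$
times and, for all $t\neq0$ and $c,c'\in[m]$,
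\begin{equation}\label{eq:pairs}
   |\{u:\varphi(u)=c,\ \varphi(u+t)=c'\}|\geq n/(10m^2).
\end{equation}
Give the edge $(x,y)$ the colour $\varphi(y-x)$. The colour classes
$G_0,\ldots,G_m$ are regular, and $G_0$ has degree $j$. Call a $j$-regular
graph $\Pi\subseteq K_{n,n}$ \emph{spread} if $|\Pi\cap G_c|\leq10n/m$ for
all $c\in[m]$.

Let $\Pi$ be spread. We recolour so that $\Pi$ becomes the class of colour
$0$. In each row, pair the edges of $\Pi\setminus G_0$ with those of
$G_0\setminus\Pi$, and exchange the colours in each pair. For $c\in[m]$, let
$F(c,y)$ be the resulting change in the number of edges of colour $c$ at
column $y$. The matrix $F$ has zero line sums, and
\[
   \sum_c|F(c,y)|\leq8,\qquad \sum_y|F(c,y)|\leq20n/m.
\]
Thus $F$ is a sum, without cancellation, of signed cycles in the complete
bipartite graph between colours and columns. A signed cycle
$v_1\cdots v_{2l}$ is the sum of the signed $4$-cycles
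$v_iv_{i+1}v_{2l-i}v_{2l+1-i}$, for $1\leq i<l$, which use each vertex at
most twice. So $F$ is a sum of signed $4$-cycles that use each column at
most $8$ times and each colour at most $20n/m$ times.

Process these $4$-cycles in turn. If the positive entries of the current one
are $(c,y)$ and $(c',y')$, choose a row $x$ in which the edges $(x,y)$ and
$(x,y')$ have never been recoloured and have colours $c$ and $c'$. Exchange
their colours. Such a row exists by \eqref{eq:pairs}, since at most $32$
rows are excluded. At the end every class is regular, class $0$ is $\Pi$,
and class $c\in[m]$ differs from $G_c$ in at most $60n/m$ edges.

At most $m(n^2+1)^{60n/m}$ regular bipartite graphs differ this little from
one of $G_1,\ldots,G_m$. Fix a one-factorization of each, and let $\cB_0$
consist of all the factors. Then $|\cB_0|\leq\exp(O(n^{3/4}\log n))$, and
the complement of every spread graph has a one-factorization inside $\cB_0$.

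Now let $\Pi$ be any $j$-regular graph, and permute its columns by a uniform
$g\in S_n$. The mean of $|g\Pi\cap G_c|$ is at most $8n/m$, and composing
$g$ with a transposition changes this count by at most $8$. By Azuma's
inequality, $g\Pi$ is spread with probability at least $1/2$. Since
$(n!)^4\,2^{-n^2}<1$, there are $g_1,\ldots,g_{n^2}$ such that, for every
$\Pi$, some $g_i\Pi$ is spread. Take $\cB=\bigcup_ig_i^{-1}\cB_0$.
\end{proof}

A \emph{completion} of a set $X$ of pairwise disjoint derangements is a set
$Q\subseteq\cD_n\setminus X$ such that $X\cup Q$ is a perfect set. A
\emph{pool} is a set of at most $\exp(n^{0.8})$ tame derangements that
contains a completion of every such $X$ with $0\leq|X|\leq3$.

\begin{lemma}\label{lem:pool}
If $Y\subseteq S_n$ and $|Y|\leq\exp(n^{0.9})$, then some pool is disjoint
from $Y$.
\end{lemma}

\begin{proof}
Choose $g\in S_n$ uniformly. By \eqref{eq:cycles}, the expected number of
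members of $g\cB$ that lie in $Y$ or are not tame is less than $1$. Fix $g$
for which there are none. Given $X$, apply Lemma~\ref{lem:universal} to
$g^{-1}(X\cup\{\mathrm{id}\})$. This shows that $g\cB\cap\cD_n$ is a pool.
\end{proof}

\subsection{Absorbing one balanced set}

Let $\sigma_0=(1\ 2\ \cdots\ n)$. Let $T$ be the spanning tree of $L_{n,1}$
formed by the edges of $\sigma_0$, the edges $(1,y)$ for $3\leq y\leq n$,
and the edge $(2,1)$. Its diameter is at most $8$. For an edge $e$ of
$L_{n,1}$ outside $T$, let $z_e$ be the signed cycle in $T+e$ with value $1$
on $e$. The matrices $z_e$ are linearly independent. The next observation
takes the place of the cocycle identity in~\cite{CZ}.

\begin{lemma}\label{lem:theta}
Let $z$ be a signed cycle of $L_{n,1}$ with at least two edges outside $T$.
Then $z=z'+z''$, where $z',z''$ are signed cycles whose edges outside $T$
partition those of $z$. Moreover, no edge is positive in two of
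$z,-z',-z''$.
\end{lemma}

\begin{proof}
Deleting from the cycle its edges outside $T$ leaves at least two
components. Take a shortest path in $T$ between two different components.
It shares no edge and no internal vertex with the cycle. Its ends cut the
cycle into two paths, each containing an edge outside $T$. Close each of
them with the chosen path, keeping the orientation of $z$. Every edge
involved lies in exactly two of $z,-z',-z''$, with opposite signs.
\end{proof}

\begin{proposition}\label{prop:single}
Let $Z\subseteq\cD_n$ be balanced, with $|Z|\leq n^5$, and let
$Y\subseteq S_n$ satisfy $|Y|\leq\exp(n^{0.85})$. There is a set $A$ of at
most $n^9$ tame derangements, disjoint from $Y\cup Z$, such that both $A$
and $A\cup Z$ are partitionable.
\end{proposition}

\begin{proof}
\emph{Step 1: separated endpoints.}
Choose a completion of $\{\sigma\}$ for every $\sigma\in Z$, and let $Z'$ be
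their union. Since $Z$ is balanced, $n-1$ divides $|Z|$. Choose also
$(n-2)|Z|/(n-1)$ perfect sets, with union $Z''$. By Lemma~\ref{lem:pool}, we
can make these choices one at a time, avoiding every permutation within
distance $n^{0.87}$ of $Y\cup Z$ or of an earlier choice. The members of
$Z'\cup Z''$ are then tame, and are at distance more than $n^{0.87}$ from
each other and from $Y\cup Z$. The sets $Z\cup Z'$ and $Z''$ are
partitionable. The sets $Z'$ and $Z''$ are balanced and have the same size,
at most $n^6$, so
\begin{equation}\label{eq:same-sum}
   \Phi(Z')=\Phi(Z'').
\end{equation}

\emph{Step 2: disjoint paths.}
Call two tame derangements \emph{adjacent} if their distance is $2$ or $3$.
We join $Z'$ to $Z''$ by $|Z'|$ vertex-disjoint paths that avoid $Y\cup Z$.

For $\pi\in Z'\cup Z''$, define a random walk as follows. First merge the
cycles of $\pi$, one transposition at a time, to obtain an $n$-cycle
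$\pi_0$. For $i=1,\ldots,n$, choose $j_i\in\{i,\ldots,n\}$ uniformly and
independently, and put $\pi_i=t_i\pi_{i-1}t_i$, where $t_i=(i\ j_i)$. Each
conjugation takes at most two steps. Indeed, let $j_i\neq i$. If $i$ and
$j_i$ are consecutive on $\pi_{i-1}$, then $\pi_{i-1}$ and $\pi_i$ have
distance $3$. Otherwise $\pi_{i-1}t_i$ is a derangement with two cycles, at
distance $2$ from both. The walk therefore has at most $3n$ terms.

Different sequences $(j_1,\ldots,j_i)$ give different products
$t_1\cdots t_i$. Hence $\pi_i$ takes any given value with probability at
most $n/i!$, and $\pi_n$ is a uniform $n$-cycle. Let
$i_0=\lceil n^{0.86}\rceil$. Call the terms up to $\pi_{i_0}$ \emph{early}
and the others \emph{late}. Early terms lie within distance $5n^{0.86}$ of
$\pi$. A given permutation is a late term with probability at most
$n^4/i_0!\leq\exp(-n^{0.86})$.

Pair the members of $Z'$ with those of $Z''$. Couple the two walks in each
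pair so that they end at the same $n$-cycle, and make different pairs
independent. By Step~1, the early terms of different walks are distinct and
avoid $Y\cup Z$. The probability that some late term lies in $Y\cup Z$, or
on a walk from another pair, is at most
\[
   2n^6\bigl(|Y|+n^5+6n^7\bigr)\exp(-n^{0.86})<1.
\]
For a suitable outcome, the walks thus contain the required paths. Direct
them from $Z'$ to $Z''$. They have at most $6n^7$ steps in total.

\emph{Step 3: local relations.}
For each step $(\pi,\pi')$, the difference $P_\pi-P_{\pi'}$ is a signed cycle
of length $4$ or $6$. Apply Lemma~\ref{lem:theta} repeatedly to obtain a
rooted binary tree with at most $11$ nodes. Each node $v$ carries a signed
cycle $z(v)$. The root carries $P_\pi-P_{\pi'}$, an internal node carries
the sum of the cycles of its children, and a leaf carries some $\pm z_e$.
Every $z(v)$ has at most six edges outside $T$, and so has length at most
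$54$. By \eqref{eq:same-sum}, the cycles on the leaves of all these trees
sum to zero. By linear independence, we can match the leaves in pairs
carrying opposite cycles.

For each node $v$ we shall choose derangements $\rho_v,\rho'_v$ with
$P_{\rho_v}-P_{\rho'_v}=z(v)$. A \emph{relation} is one of the following
lists of ordered pairs:
\begin{enumerate}
\item $(\pi,\pi'),(\rho'_v,\rho_v)$, where $v$ is the root for the step
$(\pi,\pi')$;
\item $(\rho_v,\rho'_v),(\rho'_u,\rho_u),(\rho'_w,\rho_w)$, where $v$ has
children $u,w$;
\item $(\rho_u,\rho'_u),(\rho_w,\rho'_w)$, where $u,w$ are matched leaves.
\end{enumerate}
In every relation, the first entries and the second entries have the same
matrix sum. Each step occurs in one relation. The pair of each node occurs
in two relations, once in each order.

Choose the pairs one node at a time. To specify $\rho_v$ and $\rho'_v$, we
need only choose their common part, which is a perfect matching between the
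rows and columns missed by $z(v)$. At most four other pairs share a relation
with that of $v$. We require the common part to avoid the diagonal, the
cycles of these pairs, and their common parts where already fixed. This
forbids at most nine edges at each vertex. The available graph has minimum
degree at least $n-36$, so it has a perfect matching. By M.~Hall's
theorem~\cite{Hall}, a bipartite graph with a perfect matching and minimum
degree $d$ has at least $d!$ perfect matchings. We therefore have at least
$n!/n^{36}$ choices. By \eqref{eq:cycles}, one of them makes both $\rho_v$
and $\rho'_v$ tame, outside $Y\cup Z$, and different from all derangements
chosen before.

\emph{Step 4: common completions.}
By these choices and Lemma~\ref{lem:theta}, the first entries of any
relation $R$ are pairwise disjoint. They have a completion $Q_R$, and $Q_R$
also completes the second entries, which cover the same edges. By
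Lemma~\ref{lem:pool}, we can choose the sets $Q_R$ successively, with tame
members, avoiding $Y\cup Z$ and all earlier choices.

Let $B$ consist of the internal vertices of the paths, all the $\rho_v$ and
$\rho'_v$, and all members of the sets $Q_R$. Adding to each $Q_R$ the first
entries of $R$ partitions $B\cup Z'$ into perfect sets. Adding the second
entries instead partitions $B\cup Z''$. For $A=B\cup Z'\cup Z''$, both
\[
   A=(B\cup Z')\cup Z''
   \qquad\text{and}\qquad
   A\cup Z=(B\cup Z'')\cup(Z\cup Z')
\]
are therefore partitionable. There are $O(n^7)$ relations, so $|A|=O(n^8)$.
\end{proof}

\subsection{Coordinates and tokens}

For $M\in\Lambda$, let $s(M)$ be its common line sum. Then
\[
   M=s(M)P_{\sigma_0}+\sum_{e\notin T}M_ez_e,
\]
since the difference of the two sides has zero line sums and is supported on
a tree. Fix an edge $e_0\notin T$ of $L_{n,1}$, and define a homomorphism
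$\kappa:\Lambda\to\Z^d$, with $d\leq n^2$, by
\[
   \kappa(M)=\Bigl(s(M)-(n-1)M_{e_0},\
      (M_e-M_{e_0})_{e\notin T\cup\{e_0\}}\Bigr).
\]
The expansion above shows that $\ker\kappa=\Z E$. The unit vectors of $\Z^d$
are the images of $P_{\sigma_0}$ and of the $z_e$ with $e\neq e_0$. We write
$\kappa(X)=\kappa(\Phi(X))$ and $\kappa(\sigma)=\kappa(P_\sigma)$. Thus $X$
is balanced exactly when $\kappa(X)=0$, and each $\kappa(\sigma)$ is a sum
of at most $2n^2$ signed unit vectors.

For a signed unit vector $u$, a \emph{token of value $u$} is a set $X$ of at
most $n^2$ tame derangements with $\kappa(X)=u$.

\begin{lemma}\label{lem:token}
If $|Y|\leq\exp(n^{0.85})$, then there is a token of any given value that is
disjoint from $Y$.
\end{lemma}

\begin{proof}
Write the value as $\kappa(M)$, where $M=\pm P_{\sigma_0}$ or $M=\pm z_e$.
The matrix $E-M\in\Lambda$ is nonnegative and has line sum at most $n$. By
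K\"onig's theorem, it is a sum of at most $n$ derangement matrices. Use
Lemma~\ref{lem:pool} to choose a completion of each of these derangements,
with the completions pairwise disjoint and outside $Y$. Their union $X$
satisfies $\kappa(X)=-\kappa(E-M)=\kappa(M)$.
\end{proof}

\section{Flexible perfect sets}

In this section we regard a derangement $\sigma$ as the digraph with arcs
$x\to\sigma(x)$. A perfect set is then a decomposition of the complete
digraph on $[n]$. Put
\[
   k=\lceil2n^{0.9}\rceil,\qquad h=\lfloor n/100\rfloor,\qquad
   \alpha=10^{-4},\qquad r=4\lfloor\alpha n/4\rfloor .
\]
Let $\cG$ be the set of derangements with at most $k$ cycles. Let
$\cS\subseteq\cG$ consist of those that have no $2$-cycle and have a cycle
of length in $[n/8,n/7]$. The proportion of permutations with no cycle of
length at most $2$ tends to $e^{-3/2}$, and a permutation has at most eight
cycles of length at least $n/8$. Counting permutations with one marked cycle
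and using \eqref{eq:cycles}, we get
\begin{equation}\label{eq:special}
   |\cS|\geq\bigl(\tfrac18e^{-3/2}\ln\tfrac87-o(1)\bigr)n!\geq n!/300 .
\end{equation}

\subsection{Known results}

An \emph{oriented graph} is a digraph with no loops and no two opposite
arcs. It is $r$-regular if all in-degrees and out-degrees equal $r$. Such a
graph on $N$ vertices is \emph{$(\varepsilon,s)$-typical} if, for all
disjoint vertex sets $S^+,S^-$ of total size $j\leq s$, there are
$((1\pm\varepsilon)r/N)^jN$ vertices that are out-neighbours of every vertex
of $S^+$ and in-neighbours of every vertex of $S^-$.

\begin{theorem}[Keevash--Staden {\cite[Theorem~1.2]{KS}}]\label{thm:KS}
For every $a>0$ there are $\varepsilon>0$ and $s$ such that the following
holds for large $N$. Every $(\varepsilon,s)$-typical $r$-regular oriented
graph on $N$ vertices, with $r>aN$, decomposes into copies of any $r$ given
$1$-regular oriented graphs on $N$ vertices.
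\end{theorem}

An $n$-vertex graph is \emph{$\eta$-separable} if deleting at most $\eta n$
vertices can leave only components of order at most $\eta n$. The next
statement is a special case of \cite[Theorem~1.2]{CKKO}, for $9$-colourable
graphs. The constant $1/900$ comes from Montgomery's
bound~\cite{Montgomery}, as explained in~\cite{CKKO}.

\begin{theorem}[Condon--Kim--K\"uhn--Osthus~\cite{CKKO}]\label{thm:CKKO}
For $1-1/900<\delta\leq1$ and $0<\nu<1$, there are $\xi,\eta>0$ such that
the following holds for large $n$. Let $G$ and $H$ be $n$-vertex graphs,
where all degrees of $G$ are $(\delta\pm\xi)n$, and $H$ is $\eta$-separable
with maximum degree at most $8$. If $l\,e(H)\leq(1-\nu)e(G)$, then $G$
contains $l$ edge-disjoint copies of $H$.
\end{theorem}

We use \cite[Theorem~1.2]{EGJ} only for the constant weight function.

\begin{theorem}[Ehard--Glock--Joos~\cite{EGJ}]\label{thm:EGJ}
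Let $\zeta=1/1600$ and let $\Delta$ be large. Suppose that a $4$-uniform
hypergraph $\cH$ has degrees at most $\Delta$, pair codegrees at most
$\Delta^{1/2}$, and $\Delta^{3/2}\leq e(\cH)\leq\exp(\Delta^{\zeta^2})$. Then
$\cH$ has a matching of size at least $(1-\Delta^{-\zeta})e(\cH)/\Delta$.
\end{theorem}

We need two further facts. By the Sauer--Spencer theorem~\cite{SS}, two
$N$-vertex graphs with maximum degrees $\Delta_1,\Delta_2$ can be placed
edge-disjointly on the same vertex set if $2\Delta_1\Delta_2<N$. By an
inequality of Janson~\cite{Janson}, if $U$ is a sum of $N$ indicator
variables with a dependency graph of maximum degree less than $D$, then
\begin{equation}\label{eq:Janson}
   \Pr\bigl(|U-\mathbb EU|\geq t\bigr)\leq2\exp\bigl(-2t^2/(DN)\bigr).
\end{equation}

\subsection{Trades that preserve cycle types}

A \emph{switch} for two derangements is a sequence of nine distinct points
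$v_1,\ldots,v_9$ on which one derangement contains the first of the
following directed paths and the other contains the second. We list only the
subscripts:
\begin{equation}\label{eq:before}
   123456789,\qquad159726483.
\end{equation}
To \emph{perform} the switch, exchange the values of the two derangements at
$v_1,v_4,v_7$. The paths become
\begin{equation}\label{eq:after}
   156723489,\qquad126459783.
\end{equation}
Each path keeps its ends and its vertex set, so both cycle types are
preserved.

Consider $b\in\{2,3\}$ pairwise disjoint derangements
$\sigma_1,\ldots,\sigma_b$ of a subset of $[n]$, all of one cycle type with
at most $k$ cycles. They form a \emph{bundle} if each two of them have $h$
designated switches, and all these switches are vertex-disjoint. We also
call the inverses of such derangements a bundle, with the reversed switches.
For $w\in\{0,1\}^h$, perform the $j$th switch of every pair whenever
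$w_j=1$. The result $(\sigma_1^w,\ldots,\sigma_b^w)$ is a \emph{state} of
the bundle. All states have the same cycle type and cover the same arcs.

\begin{lemma}\label{lem:states}
For a bundle on $[n]$, the $b2^h$ derangements $\sigma_a^w$ are distinct.
Moreover, for $a\neq a'$ and $\pi,\pi'\in S_n$, at most $n^{2k}$ pairs
$(w,g)$ satisfy
\[
   g\sigma_a^wg^{-1}=\pi,\qquad g\sigma_{a'}^wg^{-1}=\pi'.
\]
\end{lemma}

\begin{proof}
Both assertions are invariant under inversion, so assume that the switches
are as in \eqref{eq:before}. Clearly $\sigma_a^w$ determines $w$ when $a$ is
fixed. In a switch for $\sigma_a$ and $\sigma_{a'}$, one of them maps $v_2$
to $v_3$ in every state, and the other maps $v_2$ to $v_6$ in every state.
This proves the first assertion.

For the second, consider the points $v_1$ of the $h$ switches for this pair.
Choose one of them on each cycle of $\sigma_a$ that contains any. The number
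of steps of $\sigma_a^w$ between two such points on the same cycle does not
depend on $w$. Hence $\pi$ and the images under $g$ of the chosen points
determine $g(v_1)$ for all $h$ switches. Fix one switch, and suppose by
symmetry that $\sigma_a$ contains its first path. By \eqref{eq:before} and
\eqref{eq:after}, it is unperformed if and only if
$(\pi')^2(g(v_1))=\pi^8(g(v_1))$. So there are at most $n^k$ possibilities
for $w$, and for each of them at most $n^k$ possibilities for $g$.
\end{proof}

\begin{lemma}\label{lem:bundles}
Let $\lambda$ be the cycle type of a member of $\cG$, and let
$\ell\in[n/8,n/7]$ be an integer.
\begin{enumerate}
\item There are two arc-disjoint bundles of size two and type $\lambda$ whose
union has an underlying graph $H$ with at most $2n+o(n)$ edges. This graph
has maximum degree at most $8$ and is $o(1)$-separable.
\item There are two arc-disjoint bundles of size two on $[\ell]$, consisting
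of $\ell$-cycles, whose arcs are the two orientations of the edges of a
$4$-regular graph.
\item There is a bundle of size three and type $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall the switching argument of~\cite{SS}. Suppose that two
derangements in a list of at most four share an arc at $x$. Choose $y$ at
distance at least $3$ from $x$ in the underlying graph of the union of the
list, and conjugate one of the two by $(x\ y)$. This changes at most four
values, and every new arc joins two previously nonadjacent points. The number
of coincidences therefore drops. Thus $O(k)$ coincidences can be removed by
$O(k)$ changes that preserve cycle types. The same argument removes common
undirected edges. We call this a \emph{repair}.

Split $[n]$ into consecutive blocks of nine points and a remainder of at most
eight. Given a word for each block, list the blocks in order, arrange each
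block according to its word, and append the remainder. Cut this list into
intervals with the lengths prescribed by $\lambda$, and close each interval
into a cycle. This gives a derangement of type $\lambda$.

For (i), obtain $\sigma$ by using the first word of \eqref{eq:before} in
every block, and $\tau$ by using the second. For all but $O(k)$ points $x$,
we have $\sigma(x)=x+1$ and $2\leq|\tau(x)-x|\leq7$. Hence
$\sigma,\tau,\sigma^{-1},\tau^{-1}$ have $O(k)$ coincidences. After a
repair, $n/9-O(k)\geq h$ blocks are still switches for the first two and
reversed switches for the last two. The graph $H$ has at most $2n+O(k)$
edges, all but $O(k)$ of which join points differing by at most $7$. To
separate it, delete the ends of the exceptional edges, and seven consecutive
points out of every $\lceil\sqrt n\rceil$.

For (ii), construct $\sigma$ and $\tau$ in the same way on $[\ell]$. Repair
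them so that their underlying cycles are edge-disjoint, and then take
inverses. There remain $\ell/9-O(1)\geq h$ switches.

For (iii), use the two words of \eqref{eq:before} and the word $987654321$.
The three paths are arc-disjoint and have different last points. Assign them
to three derangements, rotating the assignment from each block to the next.
There are $O(k)$ coincidences, and after a repair each pair has
$n/27-O(k)\geq h$ switches.
\end{proof}

\subsection{Perfect sets made of bundles}

\begin{proposition}\label{prop:flexible}
Let $\lambda$ and $\mu$ be the cycle types of members of $\cG$ and $\cS$,
respectively. There is a perfect set that is a disjoint union of bundles of
type $\mu$, of total size $6r$, and bundles of type $\lambda$, of total size
$n-1-6r$.
\end{proposition}

\begin{proof}
Let $\ell\in[n/8,n/7]$ be a cycle length in $\mu$, and let $\mu'$ be the
type obtained by deleting one cycle of this length. Take $\varepsilon$ and
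$s$ from Theorem~\ref{thm:KS} with $a=\alpha$, and fix $\gamma>0$
sufficiently small in terms of them. Choose disjoint $\ell$-sets
$W_1,\ldots,W_6\subseteq[n]$. Let $W_0$ be the remaining set, so that
$|W_0|\geq n/7$, and put $V_c=[n]\setminus W_c$ for $c\in[6]$. Each bundle
of type $\mu$ will have its switches on an $\ell$-cycle in some $W_c$.
Theorem~\ref{thm:KS} will supply its cycles in $V_c$.

\emph{Step 1: reserving arcs.}
A colour $c\in[6]$ is \emph{allowed} on a pair of points if both lie in
$V_c$. Put $p=(r-\gamma n)/(n-\ell)$, and treat the pairs independently. A
pair with $j\geq4$ allowed colours is \emph{reserved} with probability $jp$.
In that case its two arcs receive a uniform ordered pair of distinct allowed
colours. A pair inside $W_0$ may instead be declared \emph{idle}, and this
has probability $\gamma n/|W_0|$. Each arc gets each allowed colour with
probability $p$. By Chernoff's inequality, we can fix an outcome with the
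following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $c$ and all disjoint $S^+,S^-\subseteq V_c$ of total size
$j\leq\max\{s,1\}$, there are $p^j(n-\ell)+o(n)$ points that are
out-neighbours of all of $S^+$ and in-neighbours of all of $S^-$ in colour
$c$.
\item Each point of $W_0$ lies in $\gamma n+o(n)$ idle pairs.
\item Let $x\neq x'$, and prescribe any possible colourings of a reserved
pair $\{x,y\}$ and of a reserved pair $\{x',y\}$ with $y\in W_0$. At least
$\alpha^2n/1000$ points $y\in W_0$ realize both prescriptions.
\end{enumerate}

\emph{Step 2: placing bundles.}
In each $W_c$, place $r/4$ copies of the $4$-regular graph from
Lemma~\ref{lem:bundles}(ii). If $n$ is even, place also the underlying graph
of the bundle from Lemma~\ref{lem:bundles}(iii) on $[n]$. We do this one
graph at a time, avoiding reserved, idle and previously used pairs. The
Sauer--Spencer theorem applies, because the pairs to be avoided always form
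a graph of maximum degree at most $7r$.

Let $G$ be the graph of all remaining pairs. Up to $o(n)$, a point of $W_0$
has degree $n-6(r-\gamma n)-\gamma n$ in $G$, and any other point has degree
$n-5(r-\gamma n)-r$. Both equal $(1-6\alpha+5\gamma)n+o(n)$. We still need
an even number $2l=(1-6\alpha+o(1))n$ of derangements of type $\lambda$.
Theorem~\ref{thm:CKKO}, with $\delta=1-6\alpha+5\gamma$ and $\nu=\gamma$,
gives $\lceil l/2\rceil$ edge-disjoint copies in $G$ of the graph $H$ from
Lemma~\ref{lem:bundles}(i). Keep $l$ of the bundles that they carry.

Let $D$ consist of all arcs outside the bundles placed so far. Every point
$v$ has in-degree and out-degree exactly $r\,|\{c:v\in V_c\}|$ in $D$. The
digraph $D$ contains all reserved arcs. By (a), it has at most $7\gamma n$
other arcs leaving any point, and at most $7\gamma n$ entering it. Give
these arcs allowed colours, with opposite arcs coloured differently.

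\emph{Step 3: correcting the degrees.}
For $v\in V_c$, let $e_c^+(v)$ and $e_c^-(v)$ be the out-degree and
in-degree of $v$ in colour $c$, minus $r$. These errors have absolute value
at most $7\gamma n$, and $\sum_ce_c^+(v)=\sum_ce_c^-(v)=0$. We remove them
by moves that involve two colours and at most two auxiliary points of $W_0$.
A move recolours only arcs on reserved pairs not used in an earlier move,
whose opposite arcs have neither of the two colours. Every colour class
therefore remains an oriented graph.

First let $v\notin W_0$. While $e_c^+(v)>0>e_{c'}^+(v)$ for some $c,c'$,
recolour an arc from $v$ to an auxiliary point from $c$ to $c'$. Treat
in-degrees in the same way. After this phase, all nonzero errors lie in
$W_0$.

Next, for $c=1,\ldots,5$ in turn, remove the errors of colour $c$ by
exchanging it with colour $6$. If $e_c^+(x)>0>e_c^+(x')$, choose an
auxiliary point $y$ such that $xy$ has colour $c$ and $x'y$ has colour $6$,
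and exchange these colours. There is a symmetric move for in-degrees.
Suppose that an error remains and neither move applies. Since
$\sum_ve_c^+(v)=\sum_ve_c^-(v)$, there are $x,y$ such that $e_c^+(x)$ and
$e_c^-(y)$ are nonzero and have the same sign. If they are positive, choose
auxiliary points $y'$ and then $x'$, outside $\{x,y\}$, such that
$xy',x'y',x'y$ have colours $c,6,c$. Change these colours to $6,c,6$. If
they are negative, do the reverse. Each move lowers the total absolute error
of colour $c$ and changes errors only at non-auxiliary points. Once colours
$1,\ldots,5$ have no errors, colour $6$ has none.

There are $O(\gamma n^2)$ moves, where the implied constants are absolute.
Always choose auxiliary points that have been auxiliary fewer than
$\sqrt\gamma\,n$ times. This excludes $O(\sqrt\gamma\,n)$ points. It also
ensures that all errors after the first phase are $O(\sqrt\gamma\,n)$, and
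hence that each point takes part in $O(\sqrt\gamma\,n)$ moves altogether. By
(c), every required choice is possible.

\emph{Step 4: completing the bundles.}
Colour $c$ now forms an $r$-regular oriented graph on $V_c$. It differs from
the reserved graph of that colour in $O(\sqrt\gamma\,n)$ arcs at each point.
By (a) and the choice of $\gamma$, it is $(\varepsilon,s)$-typical. All
cycles in $\mu'$ have length at least $3$, so Theorem~\ref{thm:KS}
decomposes it into $r$ derangements of $V_c$ of type $\mu'$. Join these, one
to one, to the $r$ cycles placed in $W_c$ in Step~2. The switches in $W_c$
survive, so each $c$ gives $r/2$ bundles of size two and type $\mu$.
Together with the bundles of type $\lambda$, they cover every arc exactly
once.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:packing}}

\begin{proof}
Select each $g\in S_n$ independently with probability $\theta$, and let $X$
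be the union of the selected conjugates $g\cK g^{-1}$. For
$\sigma\in\cD_n$, put
\[
   \Gamma(\sigma)=\{g:\sigma\in g\cK g^{-1}\},\qquad
   \omega(\sigma)=\Pr(\sigma\notin X)=(1-\theta)^{|\Gamma(\sigma)|}.
\]
Let $K=\exp(n^{0.86})$. The members of $\cK$ are tame, so
$|\Gamma(\sigma)|\leq K$. Consequently $\Gamma(\sigma)$ meets
$\Gamma(\sigma')$ for at most $K^2$ derangements $\sigma'$. The function
$\omega$ is constant on conjugacy classes and equals $1-o(1)$ uniformly. Let
\[
   \Omega=\sum_{\sigma\in\cG}\omega(\sigma),\qquad
   m=\lfloor\Omega/(n-1)\rfloor .
\]

\emph{Step 1: a hypergraph of states.}
This step uses $\omega$, but not the outcome of $X$. Define $q$ on $\cG$ by
\begin{equation}\label{eq:mixture}
   (n-1-6r)\,q(\sigma)+\frac{6r}{|\cS|}\mathbf1_{\cS}(\sigma)
      =\frac{(n-1)\omega(\sigma)}{\Omega}.
\end{equation}
By \eqref{eq:special}, we have $6r/|\cS|\leq0.18\,n/n!$, so $q$ is
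nonnegative. It is thus a conjugation-invariant probability distribution.
Let $\lambda$ be the type of a sample from $q$, and let $\mu$ be the type of
a uniform member of $\cS$. Take the perfect set given by
Proposition~\ref{prop:flexible}, and conjugate it by a uniform element of
$S_n$. Perform this experiment $m$ times independently.

Form a hypergraph $\cH_0$ whose vertices are the members of $\cG$, together
with one vertex for each bundle in each experiment. For every state of every
bundle, there is an edge consisting of the bundle and the derangements in
that state. Each bundle has degree $2^h$. Bundles from one experiment are
arc-disjoint, so by Lemma~\ref{lem:states} a derangement lies in at most one
edge from each experiment. By \eqref{eq:mixture}, the degree of $\sigma$ is
binomial with mean
$m2^h(n-1)\omega(\sigma)/\Omega\leq2^h\omega(\sigma)$. By
Lemma~\ref{lem:states}, the codegree of two derangements is binomial with
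mean at most $2nm\,n^{2k}/n!=\exp(o(n))$. By Chernoff's inequality and a
union bound, we may fix $\cH_0$ so that
\begin{equation}\label{eq:degrees}
   \deg_{\cH_0}(\sigma)\leq2^h\omega(\sigma)+2^{2h/3}\qquad(\sigma\in\cG),
\end{equation}
and all pair codegrees are at most $2^{h/4}$.

\emph{Step 2: avoiding the selected conjugates.}
For an edge $e$, let $p_e=\Pr(e\cap X=\varnothing)=1-o(1)$. Mark $e$ with
probability $1/(2p_e)$, independently of everything else. Let $\cH$ consist
of the marked edges that avoid $X$. Each bundle has expected degree
$2^{h-1}$ in $\cH$.

The degree of $\sigma\in\cG$ in $\cH$ is at most the number $U_\sigma$ of
marked edges $e\ni\sigma$ such that $e\setminus\{\sigma\}$ avoids $X$. For
any edge $e\ni\sigma$, we have
$p_e\geq\omega(\sigma)\Pr((e\setminus\{\sigma\})\cap X=\varnothing)$. Hence
\eqref{eq:degrees} gives $\mathbb EU_\sigma\leq2^{h-1}+2^{2h/3}$.

Each bundle degree, and each $U_\sigma$, is a sum of at most $2^{h+1}$
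indicators. Join two indicators if the sets $\Gamma(\cdot)$ on which they
depend intersect. By the codegree bound, this is a dependency graph of
maximum degree less than $4K^22^{h/4}$. Apply \eqref{eq:Janson} with
$t=2^{3h/4}$. With probability $1-o(1)$, every degree in $\cH$ is at most
\[
   \Delta=2^{h-1}+2^{4h/5},
\]
and every bundle has degree at least $2^{h-1}-2^{3h/4}$.

Three further events have probability $1-o(1)$. By \eqref{eq:Janson}, we
have $|\cG\setminus X|\leq\Omega+(n!)^{2/3}$. By Chernoff's inequality, at
least $3\theta n!/4$ elements $g$ are selected. Finally, the conjugate
indexed by a given $g$ meets those indexed by at most $K^2$ other elements.
So by Markov's inequality, at most $n\theta^2K^2n!$ selected conjugates meet
another selected conjugate. Fix an outcome with all these properties.

\emph{Step 3: choosing states.}
Add a new private vertex to each edge of size three, so that $\cH$ becomes
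$4$-uniform. The number of bundles is between $m$ and $n!$, so
Theorem~\ref{thm:EGJ} applies. Since each edge contains exactly one bundle,
we obtain a matching that covers all but an $e^{-cn}$ fraction of the
bundles, for an absolute constant $c>0$. In at least $(1-ne^{-cn})m$
experiments every bundle is covered, and the chosen states then form a
perfect set. These perfect sets are pairwise disjoint and lie in
$\cG\setminus X$. They cover all but $o(\theta n!)$ members of that set.

Add the selected conjugates that meet no other selected conjugate. There are
at least $\theta n!/2$ of them, and they miss at most
$n\theta^2K^3n!=o(\theta n!)$ members of $X$. Lastly,
$|\cD_n\setminus\cG|\leq2^{-k}(n+1)!=o(\theta n!)$ by \eqref{eq:cycles}.
\end{proof}

\section{Proofs of the main theorems}

\subsection{Proof of Theorem~\ref{thm:absorber}}

\begin{proof}
Every set chosen below consists of tame derangements and is taken disjoint
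from all earlier choices. By Lemma~\ref{lem:pool}, choose pools
$\cC_1,\ldots,\cC_{n^8}$. For each member $\rho$ of a pool, use
Lemma~\ref{lem:token} to choose at most $2n^2$ tokens whose values sum to
$-\kappa(\rho)$. Let $Z_\rho$ be the union of $\{\rho\}$ and these tokens,
and let $\cR=\bigcup_\rho Z_\rho$.

Let $\cZ$ consist of all the sets $Z_\rho$ and all unions of two chosen
tokens with opposite values. Its members are balanced and have size at most
$n^5$, and $|\cZ|\leq n^{21}\exp(2n^{0.8})$. For each $Z\in\cZ$, choose a
set $A_Z$ by Proposition~\ref{prop:single}. Put
\[
   \cA=\cR\cup\bigcup_{Z\in\cZ}A_Z .
\]
At most $\exp(3n^{0.8})$ derangements are used in total, so all the
disjointness requirements can be met.

Let $X\subseteq\cD_n\setminus\cA$ be balanced, with $|X|\leq n^8$. Complete
the $i$th member of $X$ to a perfect set using $\cC_i$, and let $Q$ be the
union of the completions. Then $X\cup Q$ is partitionable, so
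$\kappa(Q)=0$. The values of the tokens attached to the members of $Q$
therefore sum to zero. Being signed unit vectors, they can be matched in
opposite pairs. These pairs of tokens and the sets $Z_\rho$ with
$\rho\notin Q$ partition $\cR\setminus Q$ into members of $\cZ$. For each
$Z$ in this partition, split $A_Z\cup Z$ into perfect sets. For every other
$Z\in\cZ$, split $A_Z$. Together with the partition of $X\cup Q$, this
partitions $\cA\cup X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $\cD_n\setminus\cE$ is partitionable, then it is balanced, and hence so
is $\cE$.

Conversely, let $\cE$ be balanced. Take $\cA$ from
Theorem~\ref{thm:absorber}. By Lemma~\ref{lem:token}, choose $2n^3$ tokens
of each value, disjoint from each other and from $\cA$, and let $\cT$ be
their union. Then $\cT$ is balanced and $|\cT|\leq4n^7$. If the entries of
$M\in\Lambda$ have absolute value at most $n^2$, then those of $\kappa(M)$
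have absolute value at most $2n^3$. Some union $V$ of these tokens therefore
satisfies $\kappa(V)=\kappa(M)$. Thus $\cK=\cA\cup\cT$ is a kit, and it
consists of at most $\exp(n^{0.85})$ tame derangements.

Apply Proposition~\ref{prop:packing}, and discard every member of the
resulting family that meets $\cE$. At most $|\cE|$ members are discarded,
and they contain at most $|\cE|\exp(n^{0.85})=o(\theta n!)$ derangements.
Let $X$ be the set of members of $\cD_n\setminus\cE$ that are now uncovered.
It is balanced, because $\cD_n$, $\cE$, kits and perfect sets are all
balanced. Moreover, $|X|=o(\theta n!)$, while at least $\theta n!/3$ kits
remain. By Proposition~\ref{prop:reduction}, the union of $X$ and the
remaining kits is partitionable. Adding the remaining perfect sets gives a
partition of $\cD_n\setminus\cE$. The case $\cE=\varnothing$ gives a perfect
partition.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:lattice}}

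\begin{proof}
The condition is clearly necessary. Let $\cL\subseteq\Z^{\cD_n}$ be the
lattice spanned by the perfect sets. By Proposition~\ref{prop:single},
\[
   \mathbf1_Z=\mathbf1_{A\cup Z}-\mathbf1_A\in\cL
\]
for every balanced $Z$ with $|Z|\leq n^5$. In particular, two disjoint tokens
of opposite values sum to zero modulo $\cL$. Given two tokens of the same
value, Lemma~\ref{lem:token} provides an opposite token disjoint from both,
so they are congruent modulo $\cL$. Hence there is a homomorphism
$\psi:\Z^d\to\Z^{\cD_n}/\cL$ that sends each signed unit vector to the class
of the tokens of that value.

A derangement $\sigma$, together with at most $2n^2$ disjoint tokens of total
value $-\kappa(\sigma)$ that avoid it, forms a balanced set of size at most
$n^5$. The class of $\mathbf1_{\{\sigma\}}$ is therefore
$\psi(\kappa(\sigma))$. By linearity, the class of $x$ is
$\psi(\kappa(\sum_\sigma x_\sigma P_\sigma))$. This is zero when
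$\sum_\sigma x_\sigma P_\sigma\in\Z E$.
\end{proof}

\section{Concluding remarks}

Our proof gives no explicit threshold for $n$, since it relies on the
asymptotic theorems quoted in Section~4.1. The question of Brualdi, Chiang
and Li thus remains open for the finitely many orders from $8$ up to that
threshold.

The same question can be asked for any regular bipartite graph. A necessary
condition is that all edges lie in equally many perfect matchings. This holds,
for example, for the graphs $K_{ab,ab}-bK_{a,a}$ considered in~\cite{LSY}.
Section~4 depends on the conjugation symmetry of $L_{n,1}$, and a general
graph has no such symmetry.

\begin{problem}
Is there a constant $c>0$ with the following property for all large $n$? If
$G\subseteq K_{n,n}$ is regular of degree at least $(1-c)n$, and all edges of
$G$ lie in equally many perfect matchings, then the perfect matchings of $G$
can be partitioned into one-factorizations.
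\end{problem}

\end{document}
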